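# Capacity regions of arbitrarily varying networks: reducing adversarial states to memoryless states

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider any finite-alphabet network whose state sequence is chosen by an adversary. We prove that if the transmitters learn the states causally or strictly causally, or have full output feedback, then the random-code capacity region is the intersection of the capacity regions under i.i.d. states. The topology and message demands are arbitrary, and no formula for the i.i.d. regions is needed. For broadcast channels, deterministic codes achieve the same region, even when the channel is symmetrizable.

We also determine the capacity region of the arbitrarily varying broadcast channel with degraded message sets and no side information: Jahn's 1981 inner bound is tight.

Finally, we settle the status of the bounds of Pereg and Steinberg for causal side information. Their proposed outer bound is always achievable. It is the capacity region for every degraded channel, and it can be strictly exceeded for non-degraded channels.

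## 1. Previous results

Blackwell, Breiman and Thomasian [1] proved that the random-code capacity of a single-user arbitrarily varying channel is its capacity under the worst i.i.d. state. Ahlswede [2] showed that the deterministic-code capacity is either this number or zero. It is zero exactly for symmetrizable channels [3, 4].

The natural network analogue says that the adversarial capacity region is the intersection of the i.i.d. regions. The difficulty is that different state distributions may require different codes for the same rate vector. For the arbitrarily varying broadcast channel (AVBC), the best results I know are as follows.

* **No side information.** Jahn [5] gave an inner bound, and Hof and Bross [6] gave inner bounds for degraded message sets under constraints. Keresztfalvi and Lapidoth [7] proved Jahn's bound tight for degraded message sets when the channel to the receiver decoding both messages does not vary.
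* **Noncausal state information.** Winshtok and Steinberg [8] solved the degraded case using Ahlswede's robustification technique [9]. Here the encoder knows the empirical state distribution in advance.
* **Causal state information.** Pereg and Steinberg [10, 11] stated inner and outer bounds. They showed that these coincide if one state distribution minimizes all the relevant mutual informations. Their deterministic-code results also require a positivity condition.

For a single user with feedback, Ahlswede and Csiszár [12] used the feedback to generate common randomness, and Lomnitz and Feder [13] used online prediction to adapt the input distribution.

We prove the network analogue whenever the transmitters can learn the channel from a common observation. The proof treats memoryless codes as black boxes. This is useful because most memoryless network regions are unknown; even Marton's broadcast region was recently shown to be suboptimal [14].

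## 2. Model and results

All alphabets are finite. Logarithms are binary, $h$ is the binary entropy function, and $\|\cdot\|$ is the Euclidean norm.

### 2.1 Networks

There are $K$ nodes. Node $j$ has input alphabet $\mathcal X_j$ and output alphabet $\mathcal Y_j$. It is a *transmitter* if $|\mathcal X_j|>1$. Put $\mathcal X=\prod_j\mathcal X_j$ and $D=|\mathcal X|$.

A *channel* is a stochastic matrix $w(y_1,\dots,y_K,z\mid x)$. After each use, node $j$ sees $y_j$, and every transmitter also sees $z$. The common observation $z$ may be constant. We write $w^j$ for the marginal channel to $y_j$.

There are $d$ independent messages, each a uniform bit string. Each is held by some nodes and demanded by at least one other node. In a *code*, a node's inputs are functions of its messages and past observations. Its estimates are functions of its messages and all its observations. A *random code* may also use a seed shared by all nodes.

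Let $\mathcal W=\operatorname{conv}\{W_s:s\in\mathcal S\}$ be a polytope of channels, and put $W_q=\sum_s q(s)W_s$. The adversary chooses $w_1,\dots,w_n\in\mathcal W$, knowing the scheme but not the seed, messages or noise. The error probability is averaged over these three. It is affine in each $w_i$, so restricting the adversary to state sequences $s^n$ changes nothing. This is the standard unconstrained model.

A vector $R$ is *achievable* if there are codes of each length $n$, with $\lfloor nR_m\rfloor$ bits in message $m$, whose worst-case error tends to zero. The closures of the achievable sets are $C_{\rm d}(\mathcal W)$ for deterministic codes and $C_{\rm r}(\mathcal W)$ for random codes. For a single channel $w$ they coincide, and we write $C(w)$. A random code can always carry shorter messages, by padding them with shared random bits.

Let $A(w)$ be the marginal channel from $x$ to $z$, and let $\mathcal A=A(\mathcal W)$. The *fibre* over $a\in\mathcal A$ is the polytope
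$$\mathcal W_a=\{w\in\mathcal W:A(w)=a\}.$$
Call $\mathcal W$ *identifiable* if every fibre is a single point. The following models are identifiable.

* **Strictly causal states:** $z=s$. It suffices that $z$ is $s$ observed through a channel with linearly independent rows.
* **Causal states:** again $z=s$, and each transmitter's input is a Shannon strategy, that is, a map $\mathcal S\to\mathcal X_j$ applied to the current state. Choosing an input from $s^i$ is the same as choosing a strategy from $s^{i-1}$.
* **Full output feedback:** $z=(y_1,\dots,y_K)$.

In each case, $C(W_q)$ is the capacity region for i.i.d. $q$ states with the same side information.

### 2.2 The reduction

**Theorem 1.** *For every network,*
$$C_{\rm r}(\mathcal W)=\bigcap_{a\in\mathcal A}C_{\rm r}(\mathcal W_a).$$
*In particular, if $\mathcal W$ is identifiable, then $C_{\rm r}(\mathcal W)=\bigcap_q C(W_q)$.*

Thus the adversary gains nothing by varying the observable part of the channel over time. For identifiable families, every memoryless capacity theorem gives an adversarial one. This applies to multiple-access, interference and relay networks, as well as to broadcast channels.

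A *broadcast network* has one transmitter, which holds all the messages. The number of receivers and their demands are arbitrary.

**Theorem 2.** *For every identifiable broadcast network,*
$$C_{\rm d}(\mathcal W)=C_{\rm r}(\mathcal W)=\bigcap_q C(W_q).$$

### 2.3 Degraded message sets

Suppose there are two receivers. Both demand $M_0$, and receiver 1 also demands $M_1$. For a distribution $p(u,x)$, put
$$\alpha(p)=\min_{w\in\mathcal W} I_w(U;Y_2),\quad \beta(p)=\min_{w\in\mathcal W} I_w(X;Y_1|U),\quad \gamma(p)=\min_{w\in\mathcal W} I_w(X;Y_1).$$
Jahn's region is
$$\mathcal J=\bigcup_p\{R\ge0:\ R_0\le\alpha(p),\ R_1\le\beta(p),\ R_0+R_1\le\gamma(p)\}.$$

**Theorem 3.** *If the transmitter observes nothing, then $C_{\rm r}(\mathcal W)=\mathcal J$. It suffices to take $|\mathcal U|\le|\mathcal X|+|\mathcal Y_2|+2|\mathcal S|$.*

It is known that $C_{\rm d}=C_{\rm r}$ here if neither marginal channel is symmetrizable ([4, 5]; see [11, Theorems 2 and 3]). In that case Theorem 3 also gives the deterministic region.

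Now give the transmitter causal state information. Let $V:\mathcal S\to\mathcal X$ be a random strategy, with $(U,V)$ independent of $S\sim q$ and $X=V(S)$. Put
$$\mathcal K(q)=\bigcup_{p(u,v)}\{R\ge0:\ R_0\le I_q(U;Y_2),\ R_1\le I_q(V;Y_1|U),\ R_0+R_1\le I_q(V;Y_1)\}.$$
The inner bound $\mathcal R_{\rm in}$ of [11] is Jahn's region for the channel with input $V$. The outer bound stated there is $\mathcal R_{\rm out}=\bigcap_q\mathcal K(q)$. As in [11], call the channel *degraded* if receiver 2's channel is receiver 1's channel followed by a kernel that does not depend on $(x,s)$.

**Theorem 4.** *For the AVBC with degraded message sets and causal state information:*

1. *$\mathcal R_{\rm in}$ is exactly the random-code capacity region for encoders that use only the current state.*
2. *Always $\mathcal R_{\rm out}\subseteq C_{\rm d}=C_{\rm r}$. Equality holds for every degraded channel.*
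3. *For some degraded channel, $\mathcal R_{\rm in}\ne\mathcal R_{\rm out}$.*
4. *For some non-degraded channel, $\mathcal R_{\rm out}\neq C_{\rm d}$.*

Part 2 closes the gap for degraded channels in [10, 11]. Part 4 contradicts Theorem 6 and the outer bound in Theorem 7 of the arXiv version of [11]. For non-degraded channels with causal states, Theorem 2 is an exact reduction to the i.i.d. problem. I do not obtain a single-letter formula for that problem.

## 3. Tools

We use Fan's minimax theorem [15] in the following form. Let $\Phi(p,v)$ be continuous and convex in $v$ on a compact convex subset of a Euclidean space, with $p$ ranging over any set. Suppose that for all $p,p'$ and $t\in[0,1]$, some $p''$ satisfies
$$\Phi(p'',v)\ge t\Phi(p,v)+(1-t)\Phi(p',v)\quad\text{for all }v.$$
Then $\sup_p\min_v\Phi=\min_v\sup_p\Phi$.

### 3.1 Short messages

Call node $j$ *reachable* if $w^j(\cdot|x)$ depends on $x$ for every $w\in\mathcal W$.

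If $R\in\bigcap_aC_{\rm r}(\mathcal W_a)$, then every non-transmitter demanding a positive-rate message is reachable. Otherwise, under some constant sequence $w,w,\dots$, which lies in one fibre, its observations would be independent of the messages and seed.

**Lemma 5.** *Let $F$ be finite and $\eta>0$. For large $\ell$, let the codewords $X^\ell(f)$, $f\in F$, have i.i.d. uniform symbols in $\mathcal X$ and be known to all nodes. For every $f$ and every channel sequence, if $X^\ell(f)$ is sent, all reachable nodes recover $f$ with probability at least $1-\eta$.*

*Proof.* For each candidate $f'$, node $j$ forms the array
$$\Gamma_{f'}(x,y)=\frac1\ell\sum_{i=1}^\ell\Big(\mathbf 1\{X_i(f')=x\}-\frac1D\Big)\mathbf 1\{Y_{j,i}=y\}.$$
The summands are independent and have norm at most 1, so $\mathbb E\|\Gamma_{f'}-\mathbb E\Gamma_{f'}\|^2\le1/\ell$.

For $f'\ne f$ the mean is zero. For $f'=f$ it is
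$$\frac1D\Big(\bar w^j(y|x)-\frac1D\sum_{x'}\bar w^j(y|x')\Big),$$
where $\bar w\in\mathcal W$ is the time-averaged channel. By reachability and compactness, the norm of this array is bounded away from zero. Choose the candidate with the largest $\|\Gamma_{f'}\|$ and apply Chebyshev's inequality. ∎

### 3.2 Calibrated forecasts

A *pilot* for $a\in\mathcal A$ draws $x$ uniformly, draws $z\sim a(\cdot|x)$, and records $\hat a=D\,e_{(x,z)}$, where $e_{(x,z)}$ is a standard basis vector. Then $\mathbb E\hat a=a$ and $\|a\|,\|\hat a\|\le D$.

The next lemma is a version of the calibration theorem of Foster and Vohra [16], proved by Hart's minimax argument [17]. Forecasting the law of an observed signal, and responding to the forecast, follows Perchet's work on games with partial monitoring [18].

**Lemma 6.** *For every $\delta>0$ there are a finite set $F\subset\mathcal A$, an integer $T$, and a randomized rule choosing $f_t\in F$ from $\hat a_1,\dots,\hat a_{t-1}$, with the following property. For all $a_1,\dots,a_T\in\mathcal A$ and independent pilots $\hat a_t$ for $a_t$,*
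$$\mathbb E\sum_{f\in F}\Big\|\sum_{t:f_t=f}(a_t-f)\Big\|\le\delta T.\tag{1}$$

*Proof.* Let $F$ be a $\delta/2$-net of $\mathcal A$. For fixed $T$ there are finitely many deterministic rules. By the minimax theorem, it suffices to obtain (1) when $(a_t)$ is drawn from an arbitrary known, finitely supported prior.

Given the prior, put
$$\bar a_t=\mathbb E[a_t\mid\hat a_1,\dots,\hat a_{t-1}]=\mathbb E[\hat a_t\mid\hat a_1,\dots,\hat a_{t-1}]\in\mathcal A,$$
and let $f_t$ be a nearest point of $F$. Write
$$a_t-f_t=(a_t-\hat a_t)+(\hat a_t-\bar a_t)+(\bar a_t-f_t).$$
Fix $f$. The terms $\mathbf 1\{f_t=f\}(a_t-\hat a_t)$ are martingale differences conditionally on the whole sequence $(a_t)$. The terms $\mathbf 1\{f_t=f\}(\hat a_t-\bar a_t)$ are martingale differences for the filtration of the pilots. All these terms have norm at most $2D$, so each of the two sums has expected norm at most $2D\sqrt T$.

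The left side of (1) is therefore at most $4D|F|\sqrt T+\delta T/2$. Take $T$ large. ∎

## 4. Proof of Theorem 1

The inclusion $\subseteq$ holds because $\mathcal W_a\subseteq\mathcal W$.

For the reverse inclusion, take a point of the intersection and decrease each positive coordinate slightly to a positive rational. Discard the messages of rate zero. The resulting vector $R$ is achievable by random codes on every fibre, and it suffices to show that $R\in C_{\rm r}(\mathcal W)$.

The transmitters will forecast $A(w)$ and use a code designed for the forecast. Individual forecasts can be completely wrong. Calibration makes them correct on average over the times when each is issued, and interleaving ensures that each code sees only such averages.

Fix $\varepsilon>0$.

### Step 1. A library of codes

We claim that there are an integer $k$ and a radius $r>0$ with the following property.

> For each $f\in\mathcal A$ there is a random code $c_f$ of length $k$ carrying $kR_m$ bits of each message $m$. If $w_1,\dots,w_k\in\mathcal W$ satisfy $\|A(w_i)-f\|\le r$, then the expected fraction of wrong bits in each estimate is at most $\varepsilon$.

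For each $a$, choose a random code of rate $R$ and some length $k_a$, with $k_aR$ integral, whose error is at most $\varepsilon/2$ on $\mathcal W_a^{k_a}$. There is $r_a>0$ such that its error is at most $\varepsilon$ whenever all $\|A(w_i)-a\|\le2r_a$. Otherwise, compactness and continuity would give a sequence in $\mathcal W_a^{k_a}$ with error at least $\varepsilon$.

Cover $\mathcal A$ by finitely many open balls with centres $a$ and radii $r_a$. Let $r$ be their least radius, and let $k$ be a common multiple of the corresponding lengths. For $f$ in the ball around $a$, let $c_f$ be $k/k_a$ independent successive runs of the code for $a$. This proves the claim.

### Step 2. Parameters

Choose the following, in order:

* $F$ and $T$ from Lemma 6, with $\delta=\varepsilon r/(2k)$;
* an integer $P\ge16DT/r$;
* a multiple $N$ of $T$ with $N\ge|F|/\varepsilon$, and $G=NkP$;
* $\ell$ from Lemma 5, with $\eta=\varepsilon/G$;
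* any integer $L\ge 8D/r$.

Only $L$ will grow with the blocklength.

### Step 3. The scheme

Use $G$ *blocks*. Each has $\ell$ control slots followed by $L+1$ further slots. The shared seed chooses one of these $L+1$ slots uniformly as a pilot, and chooses a uniform input for it. The remaining $L$ slots carry data.

Fix the adversary's sequence. Let $a_t$ be the average of $A(w_i)$ over the $L+1$ non-control slots of block $t$. The pilot slots give every transmitter the same independent pilots $\hat a_t$ for $a_t$.

The transmitters run the rule of Lemma 6 with shared randomness, restarting it after each *epoch* of $T$ blocks. Hence they all know the forecast $f_t$ before block $t$ starts. They announce it in the control slots by Lemma 5, using a fresh codebook each time.

For each $f$, group the blocks with forecast $f$, in time order, into *phases* of $P$ blocks. Group these phases into *frames* of $k$ phases. Each frame runs $PL$ independent copies of $c_f$. In the frame's $\nu$-th phase, every copy makes its $\nu$-th channel use. A fresh, shared, uniformly random bijection assigns the copies to the $PL$ data slots of the phase, numbered in time order.

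A copy uses only its own message bits, seed and observations. Its $\nu$-th use precedes its $(\nu+1)$-th, so all causality requirements are met.

Split message $m$ into $N$ batches of $PLkR_m$ bits. Number the frames by starting time. Frame $g\le N$ carries batch $g$ of every message, and later frames carry dummy bits. Since a frame has at most $kP$ blocks, at least $N$ frames start. At most $|F|\le\varepsilon N$ frames remain unfinished.

### Step 4. The channel seen by a copy

Except with probability $\varepsilon$, every node demanding a message knows all the forecasts. We analyse decoders that are given the true forecasts, and add this $\varepsilon$ at the end.

Condition on the pilot positions, the pilot results and the forecaster's randomness. These determine all phases and frames. They are independent of the messages, the copies' seeds, the bijections and the noise in the data slots.

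Fix a copy in a finished frame with forecast $f$. Its slot in phase $\nu$ is uniform over that phase's data slots, independently of the copy's past. The copy therefore experiences exactly the channel sequence
$$\bar w_1,\dots,\bar w_k\in\mathcal W,$$
where $\bar w_\nu$ is the average channel over the data slots of phase $\nu$.

Call a completed phase *bad* if its average $\bar w$ satisfies $\|A(\bar w)-f\|>r$. By Step 1, a finished frame without a bad phase has expected wrong-bit fraction at most $\varepsilon$.

### Step 5. Counting bad phases

For an epoch $e$, put
$$\Delta_{e,f}=\sum_{t\in e:\,f_t=f}(a_t-f).$$
Lemma 6 gives $\mathbb E\sum_{e,f}\|\Delta_{e,f}\|\le\delta G$.

A phase with forecast $f$ consists of all blocks with forecast $f$ in some time interval $I$. All but at most $2T$ of these blocks lie in epochs contained in $I$. Also, deleting the pilot slot changes a block's average of $A(w_i)$ by at most $2D/(L+1)$. Hence
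$$\|A(\bar w)-f\|\le\frac1P\sum_{e\subseteq I}\|\Delta_{e,f}\|+\frac{4DT}{P}+\frac{2D}{L+1}\le\frac1P\sum_{e\subseteq I}\|\Delta_{e,f}\|+\frac r2 .$$
A bad phase thus has $\sum_{e\subseteq I}\|\Delta_{e,f}\|>Pr/2$. Distinct phases with the same forecast have disjoint intervals, so
$$\mathbb E[\text{number of bad phases}]\le\frac{2\delta G}{Pr}=\varepsilon N.$$

There are four sources of wrong bits: control errors, unfinished frames, frames with a bad phase, and errors in the other frames. Each contributes at most $\varepsilon$. Every estimate therefore has expected wrong-bit fraction at most $4\varepsilon$, for every adversarial sequence.

The scheme carries $GLR_m$ bits of message $m$ in $G(\ell+L+1)$ slots. Given a large $n$, take the largest $L$ that fits. The rate tends to $R$.

### Step 6. From bit errors to block errors

Fix a small $\rho>0$. By the Gilbert–Varshamov bound, there are binary codes of rate $1-h(2\rho)-o(1)$ that correct a fraction $\rho$ of errors. Encode each message with such a code. Add a shared uniform string, so that the transmitted bits are uniform, and use the scheme above.

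By Markov's inequality, the probability that any estimate fails is at most $4\varepsilon dK/\rho$. Since $\varepsilon$ is arbitrary, $(1-h(2\rho)-\rho)R$ is achievable. Let $\rho\to0$. ∎

## 5. Proof of Theorem 2

Ahlswede's elimination technique [2] reduces the shared seed to $O(\log n)$ bits. We must deliver these bits over a channel that may be symmetrizable. The transmitter need not know any output symbol, but it can estimate a receiver's empirical output distribution. We extract a shared key from that distribution.

**Lemma 7.** *Consider an identifiable broadcast network, a reachable receiver $j$, an integer $N\ge2$, and $\eta>0$. There is a finite protocol, in which only the transmitter randomizes, that gives the transmitter and receiver $j$ one value each in $\{0,\dots,N-1\}$. For every channel sequence, the pair is within total variation $\eta$ of a pair of equal uniform values.*

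*Proof.* Fix $x_0\in\mathcal X$. Let $\theta_x$, for $x\ne x_0$, be independent and uniform on $[0,1]$. Put $p_\theta(x)=(1+\theta_x)/(2D)$, and give $x_0$ the remaining mass. Every input then has probability at least $1/(2D)$. Define
$$g_w(\theta)=\Big\|\sum_xp_\theta(x)\,w^j(\cdot|x)\Big\|^2 .$$

*Equidistribution.* By reachability and compactness, there is $c>0$ such that every $w\in\mathcal W$ has an $x$ with $\|w^j(\cdot|x)-w^j(\cdot|x_0)\|\ge c$. For this $x$,
$$\frac{\partial^2g_w}{\partial\theta_x^2}\ge\frac{c^2}{2D^2}.$$
Van der Corput's lemma [19, Chapter VIII] states that $|\int_0^1e^{i\phi(t)}dt|\le8\lambda^{-1/2}$ when $\phi$ is real and smooth with $|\phi''|\ge\lambda$. Integrating first over $\theta_x$, we obtain, for each integer $m\ne0$,
$$\sup_{w\in\mathcal W}\big|\mathbb E\,e^{2\pi imBg_w(\theta)}\big|\longrightarrow0\qquad(B\to\infty).$$
By Weyl's criterion, $Bg_w(\theta)\bmod1$ converges in law to the uniform distribution, uniformly in $w$.

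Let $Q(t)=\lfloor N(t\bmod1)\rfloor$ and $\tau=\eta/(12N)$. Fix $B$ so large that, for every $w$:

* $Q(Bg_w(\theta))$ is within total variation $\eta/3$ of uniform;
* $Bg_w(\theta)$ is within $\tau$ of a multiple of $1/N$ with probability at most $\eta/3$.

*Agreement.* The transmitter draws $\theta$ and sends $L$ independent symbols with law $p_\theta$. Let $\bar w$ be the average channel over these slots. It does not depend on $\theta$.

Given $\theta$, the receiver's empirical output distribution has mean $\sum_xp_\theta(x)\bar w^j(\cdot|x)$ and mean squared error at most $1/L$. Its squared norm therefore estimates $g_{\bar w}(\theta)$.

The transmitter forms the array
$$\hat A(z|x)=\frac1L\sum_{i=1}^L\frac{\mathbf 1\{X_i=x,\,Z_i=z\}}{p_\theta(x)}.$$
Given $\theta$, it has mean $A(\bar w)$ and mean squared error at most $4D^2/L$. The linear map $A$ is injective on the convex set $\mathcal W$, hence on its affine hull. So there is an affine map $\Lambda$, defined on all arrays, with $\Lambda(A(w))=w$ on $\mathcal W$. The transmitter uses the estimate $g_{\Lambda(\hat A)}(\theta)$.

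For large $L$, both estimates are within $\tau/B$ of $g_{\bar w}(\theta)$ with probability at least $1-\eta/3$, uniformly in $\theta$ and the channel sequence. Each party multiplies its estimate by $B$ and applies $Q$. Except with probability $2\eta/3$, both obtain $Q(Bg_{\bar w}(\theta))$. ∎

Now let $R\ne0$ be achievable by random codes, say with $R_1>0$. Every receiver demanding a positive-rate message is reachable. Fix $t\in(0,1)$. We construct deterministic codes of rate $tR$.

**Sending one bit.** Apply Lemma 5 with $F=\{0,1\}$ and $\eta=1/8$. Its codebook is uniform on $D^{2\ell}$ possibilities. Generate that codebook by Lemma 7, with $\eta=1/8$. This sends one bit to a given reachable receiver with error at most $1/4$, using only private randomness.

That randomness chooses among finitely many deterministic transmitter strategies. Approximate its distribution by a dyadic one. The protocol then uses a fixed number of fair bits and has error at most $1/3$.

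**A short prefix.** For a fixed channel sequence, repetitions with fresh fair bits are independent. Repeat each bit $O(\log n)$ times for each receiver, and decode by majority. This delivers an index of $b=\lceil2\log n\rceil$ bits to all reachable receivers with error $o(1)$. It uses $O(\log^2n)$ slots and $O(\log^2n)$ private fair bits.

**The main code.** Write $M_1=(J,M_1')$, where $J$ has $b$ bits. Since $t<1$, for large $n$ there is a random code on the remaining $n-O(\log^2n)$ slots that carries $(M_1',M_2,\dots,M_d)$ with error at most $\varepsilon$.

Draw $2^b\ge n^2$ independent realizations of this code. For a fixed state sequence, Hoeffding's inequality shows that their average error exceeds $2\varepsilon$ with probability at most $e^{-2\varepsilon^2n^2}$. There are at most $|\mathcal S|^n$ state sequences. Hence some list of realizations has average error at most $2\varepsilon$ for all of them.

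**Combining the two.** Send $J$ in the prefix, using the first bits of $M_1'$ as the private fair bits. Then send $(M_1',M_2,\dots,M_d)$ with the $J$-th code in the list. This code is deterministic.

The prefix fails with probability $o(1)$, because its private bits are uniform and independent of $J$. The main code, decoded with the true $J$, fails with probability at most $2\varepsilon$, because $J$ is uniform and independent of the messages it carries. A union bound shows that $tR$ is achievable.

Letting $t\to1$ gives $C_{\rm d}=C_{\rm r}$, and Theorem 1 identifies this region. ∎

## 6. Proof of Theorem 3

Jahn proved $\mathcal J\subseteq C_{\rm r}(\mathcal W)$ ([5, Theorem 2], stated in this form in [11, Theorem 1]). We prove the cardinality bound and the converse.

### 6.1 Time sharing

Given $p$ and $p'$, choose between them with a coin and include the coin in $U$. For every $w$, each of $I_w(U;Y_2)$, $I_w(X;Y_1|U)$ and $I_w(X;Y_1)$ is then at least the corresponding average. The same follows for $\alpha,\beta,\gamma$. In particular, $\mathcal J$ is convex.

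### 6.2 Cardinality and compactness

Fix $p$ and $\eta>0$. The backward-channel formulas for mutual information are
$$I_w(U;Y_2)=\sup_r\mathbb E_w\log r(U,Y_2),\qquad I_w(X;Y_1|U)=\sup_{r'}\mathbb E_w\log r'(U,X,Y_1).$$
Here $r$ and $r'$ range over strictly positive functions satisfying
$$\sum_up(u)r(u,y)=1\ \text{ for all }y,\qquad \sum_xp(x|u)r'(u,x,y)=1\ \text{ for all }u,y.$$
The objectives are concave in $r,r'$ and linear in $w$. By the minimax theorem, there are $r,r'$ such that, for every $s$,
$$\mathbb E_{W_s}\log r\ge\alpha(p)-\eta,\qquad\mathbb E_{W_s}\log r'\ge\beta(p)-\eta.\tag{2}$$

Keep $r$, $r'$ and $p(x|u)$ fixed, and vary the weights $p(u)\ge0$. The marginal of $X$, the normalizations of $r$, and the expectations in (2) are $|\mathcal X|+|\mathcal Y_2|+2|\mathcal S|$ linear functions of these weights. By Carathéodory's theorem for cones, they can be preserved with at most that many nonzero weights.

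This preserves $\gamma$ and lowers $\alpha$ and $\beta$ by at most $\eta$. On a fixed alphabet, $\alpha,\beta,\gamma$ are continuous. Letting $\eta\to0$ along a convergent subsequence proves the cardinality bound. It follows that $\mathcal J$ is compact.

### 6.3 A converse for three channels at once

Let $R$ be achievable. For $v=(w_1,w_2,w_3)\in\mathcal W^3$, define
$$\begin{aligned}
\phi_1(p,v)&=I_{w_2}(U;Y_2)-R_0,\\
\phi_2(p,v)&=I_{w_2}(U;Y_2)+I_{w_1}(X;Y_1|U)-R_0-R_1,\\
\phi_3(p,v)&=I_{w_3}(X;Y_1)-R_0-R_1.
\end{aligned}$$
We claim that
$$\sup_p\min_i\phi_i(p,v)\ge0\quad\text{for every }v.\tag{3}$$
This is the usual converse for the Körner–Marton theorem [20, 21], except that receiver 1 is given different channels in its two constraints. This is possible because the law of $X^n$ does not depend on the channel.

Pass $X^n$ independently through the memoryless channels $w_1^1$, $w_2^2$ and $w_3^1$. Call the outputs $Y^n$, $\tilde Y^n$ and $\check Y^n$. The relevant decoder is reliable on each. Let $M$ consist of $M_0$ and the seed. Fano's inequality gives
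$$nR_0\le I(M;\tilde Y^n)+o(n),\qquad nR_1\le I(X^n;Y^n|M)+o(n),$$
$$n(R_0+R_1)\le\sum_iI(X_i;\check Y_i)+o(n).$$
Put $U_i=(M,Y^{i-1},\tilde Y_{i+1}^n)$. Given $X_i$, the outputs at time $i$ are independent of $U_i$. By the chain rule and memorylessness,
$$\begin{aligned}
I(M;\tilde Y^n)&\le\sum_iI(U_i;\tilde Y_i)-\sum_iI(Y^{i-1};\tilde Y_i|M,\tilde Y_{i+1}^n),\\
I(X^n;Y^n|M)&=\sum_iI(X_i;Y_i|U_i)+\sum_iI(\tilde Y_{i+1}^n;Y_i|M,Y^{i-1}).
\end{aligned}$$
The last sums on the two lines are nonnegative, and they are equal by the Csiszár sum identity [21, Section 2.3]. Take $U=(Q,U_Q)$ and $X=X_Q$, where $Q$ is an independent uniform time index. Then every $\phi_i\ge-o(1)$, which proves (3).

### 6.4 Two minimax exchanges

Put $\psi_i(p)=\min_v\phi_i(p,v)$. For each $p$, one triple $v$ attains all three minima, because each of the three mutual informations has its own channel.

Let $\lambda$ be a probability vector on $\{1,2,3\}$. Mutual information is convex in the channel, so $\sum_i\lambda_i\phi_i$ is convex in $v$. Section 6.1 supplies the other hypothesis of Fan's theorem. Hence, by (3),
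$$\sup_p\sum_i\lambda_i\psi_i(p)=\sup_p\min_v\sum_i\lambda_i\phi_i(p,v)=\min_v\sup_p\sum_i\lambda_i\phi_i(p,v)\ge0.$$
A second application of Fan's theorem, now in $(p,\lambda)$, gives $\sup_p\min_i\psi_i(p)\ge0$. By Section 6.2 the supremum is attained. Thus, for some $p$,
$$R_0\le\alpha,\qquad R_0+R_1\le\sigma:=\min(\alpha+\beta,\gamma).$$

Put $\alpha'=\min(\alpha,\sigma)$. These inequalities define a polygon with vertices $(0,0)$, $(\alpha',0)$, $(\alpha',\sigma-\alpha')$ and $(0,\sigma)$. The first three lie in $\mathcal J$ with the same $p$. The last lies in $\mathcal J$ with $U$ constant, since $\sigma\le\gamma$. By convexity, $R\in\mathcal J$. ∎

## 7. Proof of Theorem 4

### Part 1

An encoder that uses only the current state is an encoder without observations for the channel with input $V$. Apply Theorem 3.

### Part 2

Superposition coding over strategies gives $\mathcal K(q)\subseteq C(W_q)$. Theorem 2 therefore gives
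$$\mathcal R_{\rm out}\subseteq\bigcap_qC(W_q)=C_{\rm d}=C_{\rm r}.$$

For a degraded channel with causal i.i.d. states, Steinberg [22] proved that the private-message capacity region is
$$\bigcup_{p(u,v)}\{R_0\le I_q(U;Y_2),\ R_1\le I_q(V;Y_1|U)\},$$
where $R_0$ denotes receiver 2's rate. Degradedness makes the sum constraint in $\mathcal K(q)$ redundant, so this union equals $\mathcal K(q)$. Every code for degraded message sets is also a private-message code. Hence $C(W_q)=\mathcal K(q)$, and equality follows. Theorem 2 gives the same region for private messages.

### Part 3

Let $X$ and $S$ be binary. Given $S$, the channel draws a label $J$ independently of the input:

| | $J=0$ | $J=1$ | $J=2$ |
|---|---|---|---|
| $S=0$ | $1/2$ | $0$ | $1/2$ |
| $S=1$ | $0$ | $2/3$ | $1/3$ |

Receiver 1 sees $J$, and also sees $X$ if $J\ge1$. Receiver 2 sees $X$ if $J=2$, and an erasure otherwise. So $Y_2$ is a function of $Y_1$.

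In state $s$, receivers 2 and 1 get the input with probabilities $b_s$ and $c_s$ respectively, where
$$(b_0,c_0)=(\tfrac12,\tfrac12),\qquad(b_1,c_1)=(\tfrac13,1).$$
In both states $1/b_s+1/c_s=4$. By convexity, the averages under any $q$ satisfy $1/b_q+1/c_q\le4$. Time sharing, with constant strategies, therefore gives $(\frac14,\frac14)\in\mathcal R_{\rm out}$.

Suppose some $p(u,v)$ puts this point in $\mathcal R_{\rm in}$, and let $X_s=V(s)$. The two pure states require
$$I(U;X_s)\ge\frac1{4b_s},\qquad H(X_s|U)\ge\frac1{4c_s}.$$
The right sides sum to 1, and the left sides sum to $H(X_s)\le1$. Hence each $X_s$ is uniform, and
$$I(U;X_0)=\tfrac12,\qquad I(U;X_1)=\tfrac34.\tag{4}$$

Now let $S$ be uniform. Since $U$ is independent of $S$,
$$\tfrac14=I(U;Y_2|S)=I(U;Y_2)+I(U;S|Y_2)\ge\tfrac14+I(U;S|Y_2).$$
So $U$ and $S$ are independent given $Y_2$. Conditioning on $Y_2=x$ shows that $U$ has the same law given $X_0=x$ as given $X_1=x$. Thus $(U,X_0)$ and $(U,X_1)$ have the same law, contradicting (4).

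*Remark.* By Theorem 2, output feedback alone also achieves $(\frac14,\frac14)$. By Part 1, this point is not achievable without observations, even with random codes. So feedback can enlarge the capacity region of a physically degraded AVBC. For a memoryless physically degraded channel it cannot [23].

### Part 4

Let $S\in\mathbb Z_3$ and $X=(X',X'')\in\{0,1\}^4\times\{0,1\}$. Put $B=X''+S\bmod3$, and let
$$Y_1=(E_1,B),\qquad Y_2=(E_2,S).$$
Here $E_1$ equals $X'$ with probability $3/4$, and $E_2$ equals $X'$ with probability $1/4$. Otherwise they are erasures, which occur independently of everything else. These two erasure channels have capacities 3 and 1.

*The pair $(1,1)$ lies in $C_{\rm d}$.* Fix $q$ and $R_0<1$, and transmit in blocks. On $X'$, use an i.i.d. uniform codebook indexed by the block's common message and the previous block's state sequence. On $X''$, send the private bits uncoded.

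Receiver 2 knows the previous states, so it decodes the common message because $R_0<1$. Receiver 1 decodes both indices because $R_0+\log3<3$. It then subtracts the previous states from $B$ and recovers the previous block's private bits. One final block completes the transmission at negligible cost. Thus $(1,1)\in C(W_q)$ for every $q$, and Theorem 2 applies.

*The pair $(1,1)$ lies outside $\mathcal R_{\rm out}$.* Let $q$ be uniform. For any $p(u,v)$,
$$I(U;Y_2)=\tfrac14I(U;X'|S),\qquad I(V;Y_1|U)=\tfrac34I(V;X',B|U)+\tfrac14I(V;B|U).$$
Since $S$ is independent of $(U,V)$,
$$I(V;X',B|U)\le I(V;X',B|U,S)\le H(X'|U,S)+1.$$
For a fixed strategy, $B$ is a function of $S$. It is nonconstant, because $B-S$ takes at most two values. Its entropy is therefore at least $h(1/3)=\log3-2/3$, which gives $I(V;B|U)\le2/3$.

Every point of $\mathcal K(q)$ consequently satisfies
$$3R_0+R_1\le\tfrac34\big(H(X'|S)+1\big)+\tfrac16\le\tfrac{47}{12}<4 .$$
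This excludes $(1,1)$. ∎

The converse in [11] fails at one step. Its auxiliary variable $(M_0,Y_1^{i-1},Y_{2,i+1}^n)$ is asserted to be independent of $S_i$. However, future outputs can depend on $S_i$ through future inputs, as they do in the scheme above.
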